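\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\mE}{\mathbb E}
\newcommand{\mP}{\mathbb P}
\newcommand{\mQ}{\mathbb Q}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\fm}{\mathfrak m}
\newcommand{\rmd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{Lyapunov Spectra of Continuous-Time Random Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Lyapunov spectrum; Random neural networks; Random dynamical systems; Free probability}
\subjclass[2020]{37H15; 60B20; 60H10.}

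\begin{abstract}
We study the Lyapunov spectrum of a noisy recurrent network in continuous time as the number $N$ of units grows. The exponents are defined by sending time to infinity at fixed $N$, whereas mean-field theory sends $N$ to infinity first. We prove that the two orders of limits give the same distribution of exponents. The main step is a transversality estimate, uniform in $N$, for the linearized flow along a Brownian bridge. The result covers the Sompolinsky--Crisanti--Sommers network at every gain and every positive noise level, and it expresses each limit point of the spectrum in terms of single-unit statistics. For the random rotator network we deduce that the Lyapunov spectrum has a deterministic limit at every coupling strength and every positive noise level.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider the stochastic differential equation on $\R^N$
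\begin{equation}\label{SCS}
\rmd x=\big(-x+J\phi(x)\big)\rmd t+\sigma\,\rmd W,
\end{equation}
where $\phi$ acts on each coordinate, $W$ is a standard Brownian motion, and the entries of $J$ are independent centered Gaussian variables of variance $g^2/N$, drawn once and then kept fixed. With $\phi=\tanh$ and $\sigma=0$ this is the network of Sompolinsky, Crisanti and Sommers \cite{SCS}, a basic model of high-dimensional chaos and of spontaneous cortical activity. The noisy version is studied in \cite{SGH}.

The Lyapunov spectrum describes the expansion and contraction in all $N$ directions, and it determines the Kaplan--Yorke dimension of the attractor. The question whether the empirical distribution of the exponents converges as a system grows goes back to Ruelle \cite{Ruelle}; see also Sinai \cite{Sinai}. For products of independent matrices with independent entries it was answered by Newman \cite{Newman} and by Isopi and Newman \cite{IN}. For random networks, Engelken, Wolf and Abbott \cite{EWA} found numerically that the spectrum has a limiting shape. Recently Clark \cite{Clark} computed the full spectrum by a cavity method, and Wang and Dai \cite{WD} developed a mean-field theory of the finite-time spectrum and of its long-time limit.

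We know of no proof that a spectrum computed at $N=\infty$ describes the Lyapunov exponents of the finite systems \eqref{SCS}. Such an exchange of limits can fail. For $\dot y=Sy$, with $S$ the nilpotent Jordan block of size $N$, every exponent is zero. If $N\to\infty$ first, the exponents are instead distributed like the cosine of a uniform angle. The purpose of this paper is to justify the exchange for networks with noise.

Subadditivity bounds the sum of the $k$ largest exponents from above by its finite-time analogue. The difficulty lies in the opposite inequality. The $k$-plane carried by the flow must stay transverse to the directions that the future expands least, and this must hold uniformly when $k$ is proportional to $N$. The use of noise to obtain transversality is classical in fixed dimension \cite{Furstenberg,LY}, as is the concatenation of long blocks under an angle condition \cite{GS}. Here, however, the matrix $J$ is never resampled, and the noise acts on the linearization only through the $N$ gains $\phi'(x_i)$. For an iterated map the relevant determinants would be affine in each gain. For a flow they are transcendental, and no such bound on the degree is available.

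We therefore count small singular values and allow a small proportion of directions to be lost. Suppose that two planes nearly intersect in a subspace of dimension at least $\eta N$. The roughness of the Brownian path forces this subspace to spread over the coordinates. As a result, keeping the intersection imposes a number of constraints on the path that is proportional to $N$. Its probability is then at most $e^{-\Gamma N}$, with $\Gamma$ as large as we wish (Proposition \ref{prop:trans}). This bound is strong enough to survive conditioning on the past and the future of the nonlinear process, and it gives the exchange of limits (Theorem \ref{thm:general}).

We apply this to two models. For \eqref{SCS} we identify every limit point of the spectrum in terms of the statistics of a single unit (Theorem \ref{thm:SCS}). For the rotator network of van Meegen and Lindner \cite{vML}, with noise added, we prove that the spectrum converges (Theorem \ref{thm:rot}). For \eqref{SCS} we do not prove that the stationary single-unit statistics themselves converge. We also do not treat the case $\sigma=0$, individual exponents such as the largest one, or the sign of the limiting exponents.

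Section \ref{sec:main} contains the statements. The general results are proved in Section \ref{sec:general} and the applications in Section \ref{sec:gauss}. The appendix lists the standard facts that we use.

{\bf Notation.} We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm and $\|\cdot\|_2$ for the Hilbert--Schmidt norm. The singular values of $X$ are $s_1(X)\ge s_2(X)\ge\cdots$. For square $X$, we let $n_\delta(X)$ be the number of them that are at most $\delta$. A \emph{$k$-frame} is a matrix with $k$ orthonormal columns. The $i$th row of $X$ is $X_i$, the diagonal matrix with diagonal $z$ is $[z]$, and $P_S$ is the projection onto the coordinates in $S$. We have
\begin{equation}\label{rows}
|X_i|\le\|X\|,\qquad \|[z]X\|_2\le |z|\,\|X\|.
\end{equation}
By \emph{counting} we mean the following fact: if $N$ numbers in $[0,C]$ have sum of squares at least $cN$, then at least $c'N$ of them are at least $c'$, where $c'=c'(c,C)>0$. The letter $C$ denotes constants that depend only on the data $K,\psi,\sigma$ introduced below.

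\section{Main results}\label{sec:main}

We first state a result for deterministic coupling matrices, and then turn to the two Gaussian models.

\subsection{General results}

Fix $\sigma>0$, $K\ge1$ and a function $\psi:\R\to\R$. For each $N$, let $J=J_N$ be a real $N\times N$ matrix, and let $x$ be a stationary ergodic solution of
\[
\rmd x=b_N(x)\,\rmd t+\sigma\,\rmd W
\]
on $\R^N$ or on $(\R/2\pi\mathbb Z)^N$, where $b_N$ is Lipschitz. On the torus we assume that $\psi$ is $2\pi$-periodic, and we represent $x(0)$ in $[0,2\pi)^N$. Define the cocycle $\Phi$ by
\begin{equation}\label{cocycle}
\partial_t\Phi_{s,t}=J[\psi(x(t))]\,\Phi_{s,t},\qquad \Phi_{s,s}=I .
\end{equation}
Our assumptions are as follows.
\begin{itemize}
\item[{\bf(H1)}] $\psi\in C^2(\R)$, the functions $\psi,\psi',\psi''$ are bounded, and $\psi'\ne0$ almost everywhere.
\item[{\bf(H2)}] $\|J\|\le K$ for large $N$. For every $\eta>0$ there is $c>0$ such that, for large $N$, we have $n_c(J)\le\eta N$ and
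\[
\sum_{i\in S,\ j\in S'}J_{ij}^2\ge cN\qquad\text{whenever }|S|,|S'|\ge\eta N .
\]
\item[{\bf(H3)}] $\mE|x(0)|^2+\mE|b_N(x(0))|^2\le KN$ for large $N$.
\end{itemize}

Put $\kappa=K\|\psi\|_\infty$, so that $\|\Phi_{s,t}^{\pm1}\|\le e^{\kappa|t-s|}$. The mean finite-time exponents and the Lyapunov exponents are
\[
\lambda_i^N(T)=\frac1T\,\mE\log s_i(\Phi_{0,T}),\qquad
\lambda_i^N=\lim_{T\to\infty}\frac1T\log s_i(\Phi_{0,T}).
\]
By Kingman's subadditive ergodic theorem, the limit exists almost surely and in $L^1$, it is constant, and
\begin{equation}\label{kingman}
\sum_{i\le k}\lambda_i^N=\inf_{T>0}\sum_{i\le k}\lambda_i^N(T).
\end{equation}

Equation \eqref{cocycle} makes sense for any continuous path $x$. Let $\mQ_{y,y'}$ be the law of the Brownian bridge in $\R^N$, with variance parameter $\sigma^2$, from $y$ at time $0$ to $y'$ at time $1$.

\begin{prop}\label{prop:trans}
Assume {\bf(H1)} and {\bf(H2)}. For all $\eta,R,\Gamma>0$ there are $\delta\in(0,1)$ and $N_0$ such that
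\[
\mQ_{y,y'}\big(n_\delta(F^\top\Phi_{0,1}E)>\eta N\big)\le e^{-\Gamma N}
\]
for all $N\ge N_0$, all $|y|,|y'|\le R\sqrt N$, all $k\le N$ and all $k$-frames $E,F$ in $\R^N$.
\end{prop}

\begin{thm}\label{thm:general}
Assume {\bf(H1)}--{\bf(H3)}. For every $\eps>0$ there are $C_\eps$ and $N_0$ such that, for all $N\ge N_0$, $k\le N$ and $T\ge1$,
\begin{equation}\label{main}
0\le\frac1N\sum_{i\le k}\big(\lambda_i^N(T)-\lambda_i^N\big)\le\eps+\frac{C_\eps}T .
\end{equation}
Consequently,
\begin{equation}\label{commute}
\lim_{T\to\infty}\limsup_{N\to\infty}\frac1N\sum_{i=1}^N\big|\lambda_i^N(T)-\lambda_i^N\big|=0 .
\end{equation}
\end{thm}

\begin{rem}
The coupling need not be weak and the noise need not be strong. Nothing is assumed about the mixing time of $x$, which may grow arbitrarily fast with $N$.
\end{rem}

\subsection{Lyapunov spectrum of the Sompolinsky--Crisanti--Sommers network}

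Fix $g>0$. Let $J_N$, $N\ge1$, be matrices on a common probability space, each with independent centered Gaussian entries of variance $g^2/N$. Let $\phi$ be bounded, and suppose that $\psi=\phi'$ satisfies {\bf(H1)}. An example is $\phi=\tanh$.

Given $J_N$, equation \eqref{SCS} is elliptic and dissipative, so it has a unique invariant probability measure. Let $x$ be the stationary solution. The linearization of \eqref{SCS} is $e^{-t}\Phi_{0,t}$, and its Lyapunov exponents are $\lambda_i^N-1$. The single-unit statistics are recorded by the random probability measure
\[
\fm_N=\frac1N\sum_{i=1}^N\delta_{\psi(x_i(\cdot))}
\]
on $C([0,\infty))$, with the topology of locally uniform convergence.

We describe the limit by free Lyapunov exponents, in the spirit of Kargin \cite{Kargin}. Let $\fm$ be a law of continuous paths bounded by $\|\psi\|_\infty$, and let $d_t\in L^\infty(\fm)$ be evaluation at time $t$. In a tracial von Neumann algebra containing $L^\infty(\fm)$, let $\mathsf c$ be a standard circular element that is free from $L^\infty(\fm)$. Solve
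\begin{equation}\label{free}
\partial_t\Psi_t=g\,\mathsf c\,d_t\,\Psi_t,\qquad\Psi_0=1 .
\end{equation}
Let $v\mapsto\mathsf s_T(v)$, $0<v<1$, be the nonincreasing quantile function of the distribution of $(\Psi_T^*\Psi_T)^{1/2}$, and put
\[
G_T(\fm,u)=\frac1T\int_0^u\log\mathsf s_T(v)\,\rmd v,\qquad 0\le u\le1,\quad T\in\mathbb N .
\]

\begin{thm}\label{thm:SCS}
Let $g,\sigma>0$. For almost every sequence $(J_N)$ the following statements hold.
\begin{itemize}
\item[(i)] The estimates \eqref{main} and \eqref{commute} are valid for \eqref{SCS}.
\item[(ii)] The laws of $\fm_N$ are tight.
\item[(iii)] Suppose that $\fm_N$ converges in law along a subsequence to a possibly random $\fm$. Then
\[
G(u)=\lim_{T\to\infty}\mE\,G_T(\fm,u)
\]
exists and is concave. Along that subsequence, $N^{-1}\sum_i\delta_{\lambda_i^N-1}$ converges weakly to the image of Lebesgue measure on $(0,1)$ under $u\mapsto G'(u)-1$.
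\end{itemize}
\end{thm}

\begin{rem}
In the setting of (iii), the sum of the positive exponents divided by $N$ tends to $\max_u(G(u)-u)$. We have $G(1)=0$, because $|\sum_i\lambda_i^N|\le\|\psi\|_\infty\sum_i|J_{ii}|=o(N)$. If the maximum is positive, the Kaplan--Yorke dimension divided by $N$ therefore tends to the unique positive solution of $G(u)=u$.
\end{rem}

\subsection{Lyapunov spectrum of the random rotator network}

With the same matrices $J_N$, consider on $(\R/2\pi\mathbb Z)^N$ the system
\begin{equation}\label{rot}
\rmd x_i=\Big(\omega+\sum_{j\ne i}J_{ij}\phi(x_j)\Big)\rmd t+\sigma\,\rmd W_i .
\end{equation}
Here $\omega\in\R$, and $\phi$ is real analytic, $2\pi$-periodic and nonconstant. The linearization is \eqref{cocycle} with $\psi=\phi'$ and with the diagonal of $J$ removed. Let $\lambda_i^N$ be its Lyapunov exponents, and define $\fm_N$ as above.

\begin{thm}\label{thm:rot}
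Let $g,\sigma>0$. Then $\fm_N$ converges in probability to a deterministic law $\fm$, and $G(u)=\lim_{T\to\infty}G_T(\fm,u)$ exists and is concave. The measures $N^{-1}\sum_i\delta_{\lambda_i^N}$ converge weakly, in probability, to the image of Lebesgue measure on $(0,1)$ under $G'$. In particular,
\[
\frac1N\sum_{i=1}^N\max(\lambda_i^N,0)\longrightarrow\max_{0\le u\le1}G(u)\qquad\text{in probability}.
\]
\end{thm}

\section{Proof of Proposition \ref{prop:trans} and Theorem \ref{thm:general}}\label{sec:general}

Let $\chi:[0,1]\to[0,1]$ be Lipschitz with $\chi(0)=\chi(1)=0$. For a path $x$ and $n$-frames $U,V$ in $\R^N$, put
\[
A(t)=J^\top\Phi_{t,1}^\top V,\qquad B(t)=\Phi_{0,t}U,
\]
and define a linear map from $\R^N$ to the $n\times n$ matrices by
\[
\cL z=\int_0^1\chi(t)\,A(t)^\top[\psi'(x(t))]\,[z]\,B(t)\,\rmd t .
\]
The matrices $A,B$ and their time derivatives have operator norm at most $C$. By \eqref{rows}, their rows are bounded and Lipschitz in $t$ with constant $C$, and $\|\cL z\|_2\le C|z|$.

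Let $\Phi'$ be the cocycle of the path $x+\chi z$, where $\max_i|z_i|\le r\le1$. Duhamel's formula and {\bf(H1)} give
\begin{equation}\label{taylor}
\|\Phi'_{0,1}-\Phi_{0,1}\|\le Cr,\qquad
\|V^\top(\Phi'_{0,1}-\Phi_{0,1})U-\cL z\|\le Cr^2 .
\end{equation}
We first show that, for most paths, $\cL$ is nondegenerate for all large frames at once. Let $e_1,\dots,e_N$ be the standard basis.

\begin{lem}\label{lem:good}
Assume {\bf(H1)} and {\bf(H2)}, and let $\eta,R,\Gamma>0$. There are $c_*>0$ and a finite set $\cX$ of nonzero functions $\chi$ as above with the following property. For large $N$ and all $|y|,|y'|\le R\sqrt N$, there is a set of paths $\cG$ with $\mQ_{y,y'}(\cG^c)\le e^{-\Gamma N}$ such that, for every $x\in\cG$, every $n\ge\eta N$ and all $n$-frames $U,V$, some $\chi\in\cX$ satisfies
\begin{equation}\label{nondeg}
\sum_{i=1}^N\|\cL e_i\|_2^2\ge c_*N .
\end{equation}
\end{lem}

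\begin{proof}
We choose constants $c_1,\alpha,m,h,h'$ in this order. None of them depends on $N$, $y$, $y'$, $U$ or $V$.

{\bf Step 1. Many rows of $A$ are large.}
By {\bf(H2)}, there is $c>0$ such that $|J^\top w|\ge c|w|$ on a subspace of codimension at most $\eta N/2$. Hence $A(1/2)$ has at least $\eta N/2$ singular values of size at least $ce^{-\kappa}$, whatever the path. By counting, there is $c_1\in(0,\eta/2]$ such that
\begin{equation}\label{Arows}
|A(1/2)_i|\ge2c_1\quad\text{for at least $2c_1N$ indices $i$.}
\end{equation}

{\bf Step 2. The set $\cG$.}
Put $t_l=1/2+lh$ and $\mathcal I=[t_0,t_{2m+1}]$, with $h$ so small that $\mathcal I\subset[0,3/4]$. On paths restricted to $[0,3/4]$, the density of $\mQ_{y,y'}$ with respect to the law of $y+\sigma W$ is at most
\[
2^Ne^{|y-y'|^2/(2\sigma^2)}\le e^{\Gamma_0N},\qquad\Gamma_0=1+2R^2/\sigma^2 .
\]
We define $\cG$ by two conditions on the path in $[0,3/4]$. It suffices to show that each fails with probability at most $e^{-\Gamma'N}$ when $x=y+\sigma W$, where $\Gamma'=\Gamma+\Gamma_0+1$. Probabilities and expectations in the rest of this proof refer to that law.

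With $\varsigma=\sigma\sqrt{2/3}$, the vectors
\[
\xi^l=\frac1{\varsigma h^{3/2}}\int_0^h\big(x(t_{2l-1}+s)-x(t_{2l-2}+s)\big)\rmd s,\qquad l=1,\dots,m,
\]
are independent standard Gaussian vectors. Let $Z$ be the set of indices $j$ for which at least one of the following holds:
\[
|\psi'(x_j(t_0))|<2\alpha,\qquad \max_l|\xi_j^l|>m^{1/8},\qquad
\sup_{t\in\mathcal I}|x_j(t)-x_j(t_0)|>h^{1/3}.
\]
The first condition defining $\cG$ is
\begin{equation}\label{G1}
|Z|\le c_1N .
\end{equation}
Choose $p>0$ with $2p^{c_1/2}\le e^{-\Gamma'}$. All but at most $c_1N/2$ indices satisfy $|y_j|\le R\sqrt{2/c_1}$. For these indices, each of the three events has probability at most $p/3$, provided $\alpha$ is small, then $m$ is large, and then $h$ is small. For the first event we use that $\psi'\ne0$ almost everywhere. The coordinates are independent, so \eqref{G1} fails with probability at most $2^Np^{c_1N/2}\le e^{-\Gamma'N}$. We now fix $\alpha$.

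Let $\bar\xi^l$ be obtained by clipping each coordinate of $\xi^l$ to $[-m^{1/8},m^{1/8}]$. For $S\subset\{1,\dots,N\}$ put
\[
M_S=\frac1m\sum_{l=1}^m[\bar\xi^l]\,J^\top P_SJ\,[\bar\xi^l].
\]
The matrix $\mE M_S$ is diagonal. For large $m$ its $j$th diagonal entry is at least $\frac12\sum_{i\in S}J_{ij}^2$. The second condition defining $\cG$ is
\begin{equation}\label{G2}
\|M_S-\mE M_S\|_2\le m^{-1/8}\sqrt N\qquad\text{for all }S .
\end{equation}
The $m$ summands are independent and have Hilbert--Schmidt norm at most $K^2m^{1/4}\sqrt N$. Thus the left side of \eqref{G2} has mean at most $K^2m^{-1/4}\sqrt N$. By \eqref{rows}, it is a Lipschitz function of $(\xi^1,\dots,\xi^m)$ with constant $2K^2m^{-3/8}$. By Lemma \ref{lem:conc} and a union bound, \eqref{G2} fails for large $m$ with probability at most
\[
2^{N+1}\exp\big(-m^{1/2}N/(32K^4)\big)\le e^{-\Gamma'N}.
\]

{\bf Step 3. The matrix $B$ does not stay small on the rows found in Step 1.}
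Fix $x\in\cG$ and the frames $U,V$. Let $S$ consist of the indices in \eqref{Arows} that are not in $Z$, so that $|S|\ge c_1N$. By \eqref{G1}, there is a frame $Q$ in $\R^n$, with at least $\eta N/2$ columns, such that $P_ZB(t_0)Q=0$. Put
\[
Y=[\psi'(x(t_0))]\,B(t_0)\,Q .
\]
Then $\|Y\|\le C$, and every singular value of $Y$ is at least $2\alpha e^{-\kappa}$. By counting and {\bf(H2)},
\[
\sum_{i\in S}\sum_jJ_{ij}^2|Y_j|^2\ge4c_2^2N
\]
for some $c_2>0$ that does not depend on $m$ or $h$. Since $P_ZY=0$, we have $[\xi^l]Y=[\bar\xi^l]Y$. So \eqref{G2} gives
\[
\frac1m\sum_{l=1}^m\|P_SJ[\xi^l]Y\|_2^2=\tr(Y^\top M_SY)\ge2c_2^2N-Cm^{-1/8}N\ge c_2^2N
\]
for large $m$. We now fix $m$, and choose $l$ with $\|P_SJ[\xi^l]Y\|_2\ge c_2\sqrt N$.

For $t\in\mathcal I$ we have $\dot B(t)=J[\psi(x(t))]B(t_0)+O(mh)$ in operator norm. For $t\in\mathcal I$ and $j\notin Z$,
\[
\psi(x_j(t))=\psi(x_j(t_0))+\psi'(x_j(t_0))\big(x_j(t)-x_j(t_0)\big)+O(h^{2/3}).
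\]
The rows of $B(t_0)Q$ indexed by $Z$ vanish. Therefore, in operator norm,
\begin{align*}
\big(B(t_{2l})-2B(t_{2l-1})+B(t_{2l-2})\big)Q
&=\int_0^h\big(\dot B(t_{2l-1}+s)-\dot B(t_{2l-2}+s)\big)Q\,\rmd s\\
&=\varsigma h^{3/2}J[\xi^l]Y+O(h^{5/3}+mh^2).
\end{align*}
Multiply by $P_S$ and take Hilbert--Schmidt norms. For small $h$, one of the three times on the left, call it $t_*$, satisfies
\begin{equation}\label{Brows}
\|P_SB(t_*)\|_2\ge\tfrac18\varsigma c_2h^{3/2}\sqrt N .
\end{equation}

{\bf Step 4. Conclusion.}
Take $h$ small enough that, in addition, for $i\in S$ and $t\in\mathcal I$ we have $|A(t)_i|\ge c_1$ and $|\psi'(x_i(t))|\ge\alpha$. In particular, $\psi'(x_i(t))$ has constant sign on $\mathcal I$. We now fix $h$.

By \eqref{Brows} and counting, there is $c_4>0$ such that $|B(t_*)_i|\ge c_4$ for at least $c_4N$ indices $i\in S$. Let $h'\le h$, and let $\cX$ consist of the tent functions of height one on the intervals $[t_l,t_l+h']$, $0\le l\le2m$. Choose the tent that starts at $t_*$. For the indices just found,
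\begin{align*}
\|\cL e_i\|_2&=\Big\|\int_0^1\chi(t)\psi'(x_i(t))\,A(t)_i^\top B(t)_i\,\rmd t\Big\|_2\\
&\ge(c_1c_4-Ch')\int_0^1\chi(t)|\psi'(x_i(t))|\,\rmd t\ge\tfrac14c_1c_4\alpha h'
\end{align*}
if $h'$ is small. This proves \eqref{nondeg}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:trans}]
Apply Lemma \ref{lem:good} with $\Gamma+1$ in place of $\Gamma$. Let $\eps\in(0,1)$ be a small number, to be chosen after $c_*$ and $\cX$. Set
\[
\delta_0=\eps,\qquad\delta_{p+1}=\delta_p^4,\qquad P=\lceil1/\eps\rceil,\qquad\delta=\delta_P .
\]
For a path $x$, write $X=F^\top\Phi_{0,1}E$.

{\bf Step 1. Splitting the event.}
If $n_\delta(X)>\eta N$, then by the pigeonhole principle there are $p<P$ and $n>\eta N$ such that
\begin{equation}\label{gap}
n_{\delta_{p+1}}(X)=n,\qquad n_{\delta_p}(X)\le n+\eps N .
\end{equation}
Let $U_0$ and $V_0$ be $n$-frames of right and left singular vectors of $X$ for the singular values at most $\delta_{p+1}$. Let $\cS(p,n,\chi)$ be the set of paths that satisfy \eqref{gap}, and satisfy \eqref{nondeg} with $U=EU_0$, $V=FV_0$ and the given $\chi$. The sum in \eqref{nondeg} depends only on the ranges of $U_0$ and $V_0$, so this is a well-defined Borel set.

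Outside $\cG^c$, the event in the proposition is covered by at most $PN|\cX|$ such sets. Fix one of them, $\cS=\cS(p,n,\chi)$, and put $r=\delta_p^2$. Thus $\delta_{p+1}=r^2$.

{\bf Step 2. Nearby points of $\cS$.}
Suppose that $x$ and $x'=x+\chi z$ belong to $\cS$, and that $\max_i|z_i|\le r$. We claim that the map $\cL$ associated with $x$ satisfies
\begin{equation}\label{cone}
\|\cL z\|_2\le Cr\sqrt{\eps N}.
\end{equation}
Use primes for the objects associated with $x'$. By \eqref{taylor}, $\|X'-X\|\le Cr$. Since $\|X'U_0'\|\le r^2$ and $\|V_0^\top X\|\le r^2$, we obtain
\[
\|XU_0'\|\le Cr,\qquad\|V_0^\top X'\|\le Cr .
\]
Let $\Pi$ be the projection onto the right singular vectors of $X$ with singular values at most $\delta_p$. Then $\|(I-\Pi)U_0'\|\le Cr/\delta_p\le C\eps$. By \eqref{gap}, the projection $\Pi-U_0U_0^\top$ has rank at most $\eps N$. Hence
\[
n=\|U_0'\|_2^2\le\|U_0^\top U_0'\|_2^2+C\eps N .
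\]
Both frames have $n$ columns, and so
\[
\|(I-U_0'U_0'^\top)U_0\|_2^2=n-\|U_0'^\top U_0\|_2^2\le C\eps N .
\]
Writing $U_0=U_0'U_0'^\top U_0+(I-U_0'U_0'^\top)U_0$, we find
\[
\|V_0^\top X'U_0\|_2\le r^2\sqrt N+Cr\sqrt{\eps N}.
\]
Also $\|V_0^\top XU_0\|_2\le r^2\sqrt N$. Since $r\le\eps^2$, the second estimate in \eqref{taylor} gives \eqref{cone}.

{\bf Step 3. The measure of $\cS$.}
As a map between Euclidean spaces, $\cL$ has norm at most $C$. By \eqref{nondeg}, the squares of its singular values sum to at least $c_*N$. By counting, there is an orthogonal projection $\Pi_1$ of rank at least $c_5N$ such that $\|\cL z\|_2\ge c_5|\Pi_1z|$, where $c_5>0$ does not depend on $\eps$. So every $z$ as in Step 2 satisfies
\[
|z|\le r\sqrt N,\qquad|\Pi_1z|\le\vartheta r\sqrt N,\qquad\text{where }\vartheta=C\sqrt\eps/c_5 .
\]
For $\vartheta\le1$, the set of such $z$ has volume at most
\begin{equation}\label{volume}
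e^N\int_{\R^N}\exp\Big(-\frac{|z-\Pi_1z|^2}{2r^2}-\frac{|\Pi_1z|^2}{2\vartheta^2r^2}\Big)\rmd z\le(7r)^N\vartheta^{c_5N}.
\end{equation}

Under $\mQ_{y,y'}$, the vector $\zeta=\int_0^1\dot\chi\,\rmd x\big/\int_0^1\dot\chi^2\,\rmd t$ has independent centered Gaussian coordinates of variance $s_\chi^2=\sigma^2/\int_0^1\dot\chi^2\,\rmd t$. It is independent of $x^\perp=x-\chi\zeta$. Condition on $x^\perp$, and partition the space of $\zeta$ into a grid of cubes of side $r$. In each cube that contains a point of $\cS$, apply Step 2 with that point as $x$. It follows that $\{\zeta:x^\perp+\chi\zeta\in\cS\}$ meets each cube in a set whose volume is bounded by \eqref{volume}.

For small $\eps$ we have $r\le s_\chi$ for all $\chi\in\cX$. The upper Riemann sum of the one-dimensional Gaussian density with mesh $r$ is then at most $2$. Hence
\[
\mQ_{y,y'}(\cS)\le14^N\vartheta^{c_5N}.
\]
Choose $\eps$ so that $14\vartheta^{c_5}\le e^{-\Gamma-1}$. The probability in the proposition is then at most $(1+PN|\cX|)e^{-(\Gamma+1)N}$, which is at most $e^{-\Gamma N}$ for large $N$.
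\end{proof}

For a matrix $Y$ with $k$ columns, write $\vol(Y)=\prod_{i\le k}s_i(Y)$. The next lemma bounds the cost of the directions in which transversality fails.

\begin{lem}\label{lem:glue}
Let $E$ be a $k$-frame. Let $F$ be a $k$-frame of right singular vectors of $\Phi_{1,T+1}$ for its $k$ largest singular values, in decreasing order. For $\delta\in(0,1)$ put $q=n_\delta(F^\top\Phi_{0,1}E)$. Then
\[
\log\vol(\Phi_{0,T+1}E)\ge\sum_{i\le k}\log s_i(\Phi_{1,T+1})+N\log\delta-2\kappa(T+1)q .
\]
\end{lem}

\begin{proof}
Write $s_i=s_i(\Phi_{1,T+1})$, $\Sigma=[(s_1,\dots,s_k)]$ and $X=F^\top\Phi_{0,1}E$. Then $|\Phi_{0,T+1}Ev|\ge|\Sigma Xv|$ for $v\in\R^k$.

Let $i\le k-q$. We have $|Xv|\ge\delta|v|$ on a subspace of codimension $q$. Requiring the last $k-i-q$ coordinates of $Xv$ to vanish leaves a subspace of dimension at least $i$, on which $|\Sigma Xv|\ge\delta s_{i+q}|v|$. Thus $s_i(\Phi_{0,T+1}E)\ge\delta s_{i+q}$.

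The remaining $q$ singular values of $\Phi_{0,T+1}E$ are at least $e^{-\kappa(T+1)}$, and $s_1,\dots,s_q\le e^{\kappa T}$. Taking the product proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
The lower bound in \eqref{main} is \eqref{kingman}. We prove the upper bound.

{\bf Step 1. Conditioning on the past and the future.}
Extend $x$ to a stationary process on the whole time axis. Let $E$ be any $k$-frame determined by the path before time $0$. Let $F$ and $q$ be as in Lemma \ref{lem:glue}, with $F$ chosen measurably from the path after time $1$. On the torus, lift the path on $[0,1]$ to $\R^N$. Put $y=x(0)$ and $y'=x(1)$.

By the Markov property, the law of the path on $[0,1]$, given $y$, $y'$, the past and the future, is a law $\mP_{y,y'}$ that depends only on $y$ and $y'$. Girsanov's theorem, the chain rule for relative entropy and {\bf(H3)} give
\[
\mE\,H(\mP_{y,y'}\,|\,\mQ_{y,y'})\le\frac1{2\sigma^2}\,\mE\int_0^1|b_N(x(t))|^2\rmd t\le CN .
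\]
Moreover, $\mE(|y|^2+|y'|^2)\le CN$. The frames $E$ and $F$ are fixed under the conditioning. With $\delta$ from Proposition \ref{prop:trans}, Markov's inequality and Lemma \ref{lem:entropy} therefore yield
\[
\mP(q>\eta N)\le\frac C{R^2}+\frac C\Gamma .
\]
Given $\eta$, choose $R$ and $\Gamma$ so that the right side is at most $\eta$. Then
\begin{equation}\label{meanq}
\mE q\le2\eta N
\end{equation}
for large $N$. Neither $\delta$ nor the threshold for $N$ depends on $k$, $T$ or $E$.

{\bf Step 2. Concatenation.}
Put $\tau_j=j(T+1)$. Let $E_0$ be a fixed $k$-frame, and let $E_j$ be the Gram--Schmidt frame of $\Phi_{0,\tau_j}E_0$. Then
\[
\sum_{i\le k}\log s_i(\Phi_{0,\tau_n})\ge\log\vol(\Phi_{0,\tau_n}E_0)=\sum_{j<n}\log\vol(\Phi_{\tau_j,\tau_{j+1}}E_j).
\]
The frame $E_j$ is determined by the path before $\tau_j$. By stationarity, Lemma \ref{lem:glue} and \eqref{meanq} apply to each term. Take expectations, divide by $n$, and let $n\to\infty$. We obtain
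\[
(T+1)\sum_{i\le k}\lambda_i^N\ge T\sum_{i\le k}\lambda_i^N(T)+N\log\delta-4\kappa(T+1)\eta N .
\]
Since $\lambda_i^N\le\kappa$ and $T\ge1$,
\[
\frac1N\sum_{i\le k}\big(\lambda_i^N(T)-\lambda_i^N\big)\le8\kappa\eta+\frac{\kappa+\log(1/\delta)}T .
\]
This proves \eqref{main}.

Finally, split $\{1,\dots,N\}$ into $\ell$ intervals of nearly equal length. Both sequences of exponents are nonincreasing with values in $[-\kappa,\kappa]$. Replacing either one by its averages over these intervals changes it by at most $2\kappa\lceil N/\ell\rceil$ in the $\ell^1$ norm. So the upper limit in \eqref{commute} is at most $4\kappa/\ell+\ell(\eps+C_\eps/T)$. Let $T\to\infty$, then $\eps\to0$, and then $\ell\to\infty$.
\end{proof}

\section{Proof of main results for Gaussian networks}\label{sec:gauss}

Let $J^\circ$ denote $J$ with its diagonal removed. Almost surely $\|J-J^\circ\|=\max_i|J_{ii}|\to0$. We first check that both sequences satisfy {\bf(H2)} almost surely, for any $K\ge\max(1,3g)$. The bounds on the norm and on the small singular values follow from Lemma \ref{lem:RMT}(i). For fixed $S,S'$ of size at least $\eta N$, the lower tail bound for a chi-squared variable gives
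\[
\mP\Big(\sum_{i\in S,\ j\in S',\ i\ne j}J_{ij}^2<\tfrac12g^2\eta^2N\Big)\le e^{-c\eta^2N^2}
\]
for large $N$. There are at most $4^N$ pairs $(S,S')$, so the Borel--Cantelli lemma applies.

\subsection{Proof of Theorem \ref{thm:SCS}}

The gains $\psi(x_i)$ depend on $J$, so we need asymptotic freeness uniformly over them. We obtain it by combining concentration at speed $N^2$ with a union bound over $e^{O(N)}$ choices, a device familiar from spin glass theory; see e.g.\ \cite{Subag}.

For a bounded path $d=(d_1,\dots,d_N)$, let $\Phi_T(J,d)$ be the solution at time $T$ of $\dot\Phi=J[d(t)]\Phi$, $\Phi(0)=I$. Put
\[
f_{N,T}(J,d,u)=\frac1{NT}\sum_{i\le uN}\log s_i(\Phi_T(J,d)).
\]

\begin{lem}\label{lem:uniform}
Almost every sequence $(J_N)$ has the following property. For $N$ in a subsequence, let $d^N_1,\dots,d^N_N$ be any continuous paths bounded by $\|\psi\|_\infty$ whose empirical measures converge weakly to a law $\fm$. Then
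\[
f_{N,T}(J_N,d^N,u)\to G_T(\fm,u)\qquad\text{for all }T\in\mathbb N,\ u\in[0,1].
\]
The same holds with $J_N^\circ$ in place of $J_N$.
\end{lem}

\begin{proof}
Let $\|J\|,\|J'\|\le K$, and let the coordinates of $d,d'$ be bounded by $\|\psi\|_\infty+1$. Duhamel's formula and Mirsky's inequality $\sum_i(s_i(X)-s_i(X'))^2\le\|X-X'\|_2^2$ give
\begin{equation}\label{lip}
|f_{N,T}(J,d,u)-f_{N,T}(J',d',u)|\le\frac{C_T}{\sqrt N}\Big(\|J-J'\|_2+\int_0^T|d-d'|\,\rmd t\Big).
\end{equation}
Let $\pi$ be the nearest-point projection, in Hilbert--Schmidt norm, onto the convex set $\{\|J\|\le K\}$. For deterministic $d$, put $\bar f_{N,T}(d,u)=\mE f_{N,T}(\pi J_N,d,u)$. By \eqref{lip} and Lemma \ref{lem:conc},
\[
\mP\big(|f_{N,T}(\pi J_N,d,u)-\bar f_{N,T}(d,u)|>N^{-1/4}\big)\le2e^{-c_TN^{3/2}}.
\]

For $p\in\mathbb N$, consider the paths that are constant on each interval $[jT/p,(j+1)T/p)$, with coordinates in $p^{-1}\mathbb Z$ bounded by $\|\psi\|_\infty+1$. There are at most $C_p^N$ of them, and only $N+1$ values of $u$ matter. So almost surely, for every $T$ and $p$, the difference $f_{N,T}(J_N,d,u)-\bar f_{N,T}(d,u)$ tends to zero uniformly over these paths and over $u$.

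Fix such a sequence $(J_N)$, and let $d^N$ be as in the statement. Its empirical measures are tight. Hence its discretizations $d^{N,p}$ satisfy
\[
\lim_{p\to\infty}\limsup_N\frac1{\sqrt N}\int_0^T|d^N-d^{N,p}|\,\rmd t=0 .
\]
Both $f_{N,T}$ and $\bar f_{N,T}$ are Lipschitz in $d$ as in \eqref{lip}. It follows that $f_{N,T}(J_N,d^N,u)-\bar f_{N,T}(d^N,u)\to0$.

In $\bar f_{N,T}(d^N,u)$ the paths are deterministic. Expand $\Phi_T$ and the solution of \eqref{free} in their time-ordered series, which converge in operator norm uniformly on $\{\|J\|\le K\}$. By Lemma \ref{lem:RMT}(ii) and dominated convergence, the normalized moments of $\Phi_T^\top\Phi_T$ converge in probability to those of $\Psi_T^*\Psi_T$. The singular values lie in $[e^{-\kappa T},e^{\kappa T}]$, so $\bar f_{N,T}(d^N,u)\to G_T(\fm,u)$. The claim for $J_N^\circ$ follows from \eqref{lip}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:SCS}]
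Fix a sequence $(J_N)$ that satisfies {\bf(H2)} and the conclusion of Lemma \ref{lem:uniform}.

(i) The stationary solution satisfies
\[
x(0)=\int_{-\infty}^0e^sJ\phi(x(s))\,\rmd s+\sigma\int_{-\infty}^0e^s\,\rmd W_s .
\]
As $\phi$ and $\|J\|$ are bounded, {\bf(H3)} holds after increasing $K$. Theorem \ref{thm:general} applies.

(ii) For a uniformly chosen index $i$, the path $x_i$ is the sum of $x_i(0)$, a Brownian motion and an absolutely continuous path. By {\bf(H3)}, the variable $x_i(0)$ and the $L^2(0,T)$ norm of the derivative of the last path have bounded second moments. So the measures $\mE\fm_N$ are tight, and hence so are the laws of $\fm_N$.

(iii) By Skorokhod's representation theorem, we may assume that $\fm_N\to\fm$ almost surely. Lemma \ref{lem:uniform} and dominated convergence give
\[
\frac1N\sum_{i\le uN}\lambda_i^N(T)\to\mE\,G_T(\fm,u).
\]
Let $G^N$ be the piecewise linear function with $G^N(k/N)=N^{-1}\sum_{i\le k}\lambda_i^N$. By \eqref{main},
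\[
\mE\,G_T(\fm,u)-\eps-\frac{C_\eps}T\le\liminf_NG^N(u)\le\limsup_NG^N(u)\le\mE\,G_T(\fm,u).
\]
Let $T\to\infty$ and then $\eps\to0$. This shows that $\mE\,G_T(\fm,u)$ and $G^N(u)$ have the same limit $G(u)$.

The functions $G^N$ are concave with slopes in $[-\kappa,\kappa]$. So $G$ is concave, and $(G^N)'\to G'$ almost everywhere. The image of Lebesgue measure under $(G^N)'$ is $N^{-1}\sum_i\delta_{\lambda_i^N}$, and the claim follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:rot}}

The $i$th component of the drift in \eqref{rot} does not depend on $x_i$. So the drift is divergence free, and the unique invariant probability measure is uniform for every $J$. In the stationary solution, $x(0)$ therefore has independent uniform coordinates and is independent of $J$ and $W$.

Finite-time mean-field limits from such initial data are classical; see \cite{BG} for spin glass dynamics. We give a short proof of the statement that we need, by Bolthausen's conditioning method \cite{Bolthausen}.

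\begin{lem}\label{lem:dmft}
For \eqref{rot}, the measures $\fm_N$ converge to a deterministic law, in probability with respect to $(J,x(0),W)$.
\end{lem}

\begin{proof}
Fix $T$ and a step $h>0$, and lift the paths to $\R^N$. Define
\[
y^0=x(0),\qquad y^{n+1}=y^n+h\big(\omega\mathbf 1+J\phi(y^n)\big)+\sigma(W_{(n+1)h}-W_{nh})
\]
for $nh\le T$, and take $N$ larger than the number of steps. Apply the Gram--Schmidt procedure to $\phi(y^0),\phi(y^1),\dots$ to obtain orthonormal vectors $v^0,v^1,\dots$. In case of linear dependence, complete the family by a fixed measurable rule.

The vector $v^n$ is a function of $x(0)$, $W$ and $Jv^0,\dots,Jv^{n-1}$. Hence the vectors $\gamma^n=\sqrt N\,Jv^n/g$ are independent standard Gaussian vectors, independent of $(x(0),W)$. Moreover,
\[
J\phi(y^n)=g\sum_{l\le n}c^N_{nl}\gamma^l,
\]
where $(c^N_{nl})$ is the Cholesky factor of the Gram matrix $\big(N^{-1}\langle\phi(y^n),\phi(y^l)\rangle\big)_{n,l}$.

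We argue by induction on $n$. Suppose that the rows of $c^N$ with index less than $n$ converge in probability to constants. By the law of large numbers, the empirical law of $(y_i^0,\dots,y_i^n)$ converges in probability to the law of a random vector $(Y^0,\dots,Y^n)$. The limiting Gram matrix $(\mE\,\phi(Y^j)\phi(Y^l))_{j,l\le n}$ is positive definite. Indeed, $\mE\,\phi(Y^0)^2>0$. For $j\ge1$, the variable $\phi(Y^j)$ has positive conditional variance given $Y^0,\dots,Y^{j-1}$, because of the new Brownian increment. The Cholesky factor is continuous at positive definite matrices, so row $n$ also converges.

Let $y^h(t)$ be the piecewise linear interpolation of the $y^n$. We have shown that the empirical law of its coordinates converges in probability to a deterministic law on $C([0,T])$. Since $\|J\|\le K$ eventually and $\|J-J^\circ\|\to0$, Gronwall's inequality gives
\[
\frac1N\sum_{i=1}^N\sup_{t\le T}|x_i(t)-y_i^h(t)|^2\to0
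\]
in probability as $N\to\infty$ and then $h\to0$. So the limiting laws form a Cauchy family in the bounded Lipschitz metric as $h\to0$, and the empirical law of the $x_i$ converges to their limit. Apply $\psi$, and recall that $T$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rot}]
The function $\phi''$ is analytic and not identically zero, so {\bf(H1)} holds. We have checked {\bf(H2)} for $J^\circ$, and {\bf(H3)} holds because $\phi$ is bounded.

Let $\fm$ be the limit in Lemma \ref{lem:dmft}. Every subsequence has a further subsequence along which, for almost every $(J_N)$, we have $\fm_N\to\fm$ in conditional probability given $(J_N)$. The proof of Theorem \ref{thm:SCS}(iii) applies along this further subsequence, with $J^\circ$ in place of $J$. It shows that $G(u)=\lim_TG_T(\fm,u)$ exists and is concave, and that the empirical distribution of the exponents converges almost surely to the stated limit. This limit does not depend on the subsequence, so the whole sequence converges in probability.

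The last assertion follows because the exponents are uniformly bounded and $\int_0^1\max(G',0)\,\rmd u=\max G$.
\end{proof}

\appendix
\section{}

We record the standard results used above.

\begin{lem}[Gaussian concentration \cite{Ledoux}]\label{lem:conc}
Let $\xi$ be a standard Gaussian vector and let $f$ be $L$-Lipschitz. Then $\mP(|f(\xi)-\mE f(\xi)|>t)\le2e^{-t^2/(2L^2)}$ for all $t>0$.
\end{lem}

\begin{lem}[Entropy inequality {\cite[Appendix 1]{KL}}]\label{lem:entropy}
Let $\mP$ and $\mQ$ be probability measures, and let $H(\mP|\mQ)$ be their relative entropy. If $\mQ(\mathcal A)\le e^{-a}$ with $a>0$, then $\mP(\mathcal A)\le(H(\mP|\mQ)+\log2)/a$.
\end{lem}

\begin{lem}[\cite{AGZ,Voiculescu}]\label{lem:RMT}
Let $J_N$ be an $N\times N$ matrix with independent real centered Gaussian entries of variance $g^2/N$.
\begin{itemize}
\item[(i)] Almost surely $\|J_N\|\to2g$, and the empirical distribution of the singular values converges to the quarter-circle law on $[0,2g]$.
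\item[(ii)] Let $D^N_1,\dots,D^N_p$ be uniformly bounded deterministic real diagonal matrices whose joint empirical distribution converges to that of $(d_1,\dots,d_p)$. Then the normalized trace of any word in $J_N,J_N^\top,D_1^N,\dots,D_p^N$ converges in probability to the trace of the same word in $g\mathsf c,g\mathsf c^*,d_1,\dots,d_p$. Here $\mathsf c$ is a standard circular element, free from $\{d_1,\dots,d_p\}$.
\end{itemize}
\end{lem}

\end{document}
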